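# Graph multiplihedra on a cubic grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devadoss and Forcey realized the multiplihedron of an $n$-node graph with integer coordinates of order $3^n$. Later constructions lower this to order $2^n$. We give an explicit realization with the same normal fan and coordinates at most $n^3/4$, or $O(\Delta n^2)$ for graphs of maximum degree $\Delta$. For this fan the order $\Delta n^2$ is optimal, even after an arbitrary linear change of coordinates. In the standard coordinates our leading constant is optimal for every fixed $\Delta\ge2$. The upper bound also holds for graph associahedra. For general building sets, the corresponding fan can force exponential coordinates.

## 1. Introduction

Let $G$ be a simple graph on a set $V$ of $n$ nodes. The faces of the graph associahedron $\mathcal KG$ correspond to the tubings of $G$. The faces of the graph multiplihedron $\mathcal JG$ correspond to the marked tubings. Section 2 recalls the definitions.

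The *size* of a polytope is its largest width in a coordinate direction. Thus a lattice polytope in $\mathbb R^n$ of size $k$ has a lattice translate in $[0,k]^n$.

### Previous results

The main theorem of Devadoss and Forcey [DF] realizes $\mathcal JG$ as a lattice polytope in $\mathbb R^V$. It builds on Devadoss's realization of $\mathcal KG$ [D] and has size $\Theta(3^n)$. We call its normal fan the *marked fan* $\mathcal M(G)$.

- Postnikov [P] and Feichtner–Sturmfels [FS] realize $\mathcal KG$ as a Minkowski sum with one simplex for each tube. Their construction works for all building sets.
- Ardila and Doker [AD] extend the theorem of [DF] to all building sets. For a graph their Minkowski sum has size $2\theta-1$, where $\theta\le 2^{n-1}$ is the largest number of tubes containing one node.
- Chapoton and Pilaud [CP] generalize multiplihedra by a shuffle operation. Shuffling Postnikov's polytope with a point realizes $\mathcal JG$ with size $\theta$.
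- Padrol, Pilaud and Poullot [PPP] determine the facets of the deformation cone of $\mathcal KG$.
- Forcey, Glew and Tapo [FGT] construct poset multiplihedra as sections of the polytope of [DF], using its powers of $3$.

Small realizations are known for special families, such as complete graphs and paths [L, F]. But $\theta$ can be exponential even for trees of maximum degree $3$. To my knowledge, no subexponential bound valid for all graphs was known, for either $\mathcal JG$ or $\mathcal KG$.

### New results

Put $N=\lfloor (n-1)^2/4\rfloor$. Let $U$ be a maximal marked tubing and $v$ a node. Let $t$ be the smallest tube of $U$ containing $v$, and let $d$ be the number of neighbours of $v$ in $t$. Let $a_1,\dots,a_r$ be the sizes of those components of $G[t\setminus\{v\}]$ that contain a neighbour of $v$. Define

$$
x^U_v=\sum_i a_i+\sum_{i<j}a_ia_j+N(d-r)+[\,t\text{ is thick}\,]+[\,G[t]\text{ is disconnected}\,]. \tag{1}
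$$

A bracket is $1$ if its condition holds and $0$ otherwise. The last bracket vanishes when $G$ is connected.

**Theorem 1.** *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$. The points $x^U$ are the vertices of a polytope $Q_G$ with normal fan $\mathcal M(G)$. Its face poset is the poset of marked tubings of $G$. All vertex coordinates are integers between $0$ and*
$$n+(\Delta-1)\lfloor (n-1)^2/4\rfloor .$$
*In particular, $Q_G\subseteq[0,n^3/4]^V$ for every graph with $n\ge2$.*

Let $s(G)$ be the least size of a lattice polytope with normal fan $\mathcal M(G)$. Let $s^*(G)\le s(G)$ be the least size of a lattice polytope whose normal fan is the image of $\mathcal M(G)$ under some element of $GL_n(\mathbb R)$. Write $s(n,\Delta)$ and $s^*(n,\Delta)$ for the maxima over $n$-node graphs of maximum degree at most $\Delta$.

**Theorem 2.**

(a) *For $n\ge20$ and $2\le\Delta\le n-1$,*
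$$\Delta n^2/8000\le s^*(n,\Delta)\le s(n,\Delta)\le \Delta n^2/4 .$$

(b) *For each fixed $\Delta\ge2$, we have $s(n,\Delta)=(1+o(1))\,(\Delta-1)n^2/4$.*

(c) *Without a degree restriction, $n^3/54-O(n^2)\le s(n,n-1)\le n^3/4$.*

(d) *If $G$ is a tree, then $Q_G$ minimizes all coordinate widths simultaneously among lattice polytopes with normal fan $\mathcal M(G)$.*

The polynomial bound does not extend to the generality of [AD].

**Theorem 3.** *For each $m\ge1$ there is a building set on $3m+1$ elements such that every lattice polytope realizing its nested fan or its marked fan has size at least $3^m$.*

The construction starts from the function that counts pairs of nodes joined by a path in an induced subgraph. This function is small but need not be supermodular. It fails only where cycles are closed, and $N$ times the cycle rank repairs every failure.

## 2. Tubings, fans and supermodular functions

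This section collects known material in the form we need. Normal fans are inner normal fans, so linear functionals are minimized. We write $S+v$ and $S-v$ for adding and removing an element, and $x(S)=\sum_{v\in S}x_v$.

### 2.1 Tubings

A *building set* $\mathcal B$ on $V$ is a family of nonempty subsets, called *tubes*. It contains $V$ and all singletons, and it contains the union of any two intersecting members. For a graph $G$, the tubes are $V$ and the sets inducing connected subgraphs.

The *components* of $S\subseteq V$ are the maximal tubes contained in $S$. They partition $S$. For a graph they are the connected components of $G[S]$, except that $V$ always counts as one component.

A *tubing* is a family of tubes that contains $V$ and satisfies two conditions:

- any two members are nested or disjoint;
- no union of two or more pairwise disjoint members is a tube.

Under inclusion a tubing is a tree with root $V$. The *block* of a member is the set of its elements lying in none of its children. The blocks are nonempty and partition $V$. A tubing is *maximal* if it has $n$ members. We write $t_v$ for the smallest member containing $v$.

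A *marked tubing* marks each member as thin, broken or thick, so that every child of a thin or broken tube is thin. It is *maximal* if it has $n$ members and none is broken. We put $U\preceq U'$ if $U'$ is obtained from $U$ by a sequence of the following moves. They are the reverses of the refinement moves in [DF].

1. Delete a thin tube whose parent is thin or broken.
2. Mark as broken a thin tube that is $V$ or has a thick parent.
3. Delete a thick tube other than $V$.
4. Mark as broken a thick tube with no thick child, and delete its broken children.

For a tubing $T$, let $\tau(T)$ be the set of $c\in\mathbb R^V$ that take a constant value $c_t$ on the block of each $t\in T$, with $c_s>c_t$ whenever $s$ is a child of $t$. Put $\triangle_t=\operatorname{conv}\{e_v:v\in t\}$.

**Fact A** ([P, §7], [FS]). The sets $\tau(T)$ are the relatively open normal cones of $\sum_{t\in\mathcal B}\triangle_t$.

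The resulting fan is the *nested fan*. For a marked tubing $U$ with underlying tubing $T$, let $\sigma(U)\subseteq\tau(T)$ be the set where $c_t$ is positive, zero or negative according as $t$ is thin, broken or thick. The sets $\sigma(U)$ are nonempty and partition $\mathbb R^V$.

### 2.2 Admissible functions

For $h:2^V\to\mathbb R$ with $h(\emptyset)=0$, and distinct $u,v\notin S$, put
$$
\partial_vh(S)=h(S+v)-h(S),\qquad \delta_{uv}h(S)=\partial_vh(S+u)-\partial_vh(S).
$$
The function $h$ is *supermodular* if all $\delta_{uv}h(S)\ge0$. Let
$$P(h)=\{x\in\mathbb R^V: x(V)=h(V),\ x(S)\ge h(S)\text{ for all }S\}.$$
For an ordering $\pi$ of $V$, define $x^\pi_v=\partial_vh(S)$, where $S$ is the set of predecessors of $v$.

**Fact B** ([E], [M]; see also [AD, §2]). If $h$ is supermodular, the points $x^\pi$ are the vertices of $P(h)$. The point $x^\pi$ minimizes every functional whose coefficients weakly decrease along $\pi$. In particular $h(S)=\min_{P(h)}x(S)$. The polytopes whose normal fans coarsen the braid fan are exactly these $P(h)$.

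Suppose that $\pi$ begins with $S,u,v$, and that $\pi'$ is obtained by exchanging $u$ and $v$. Then
$$x^\pi-x^{\pi'}=\delta_{uv}h(S)\,(e_v-e_u). \tag{2}$$

Call $h$ *admissible* if $\delta_{uv}h(S)>0$ whenever $u$ and $v$ lie in the same component of $S+u+v$, and $\delta_{uv}h(S)=0$ otherwise. The next lemma is a form of the standard wall-crossing criterion; compare [M, PPP].

**Lemma 4.** *The polytopes whose normal fan is the nested fan are exactly the $P(h)$ with $h$ admissible.*

*Proof.* A coarsening of the braid fan is determined by which adjacent chambers it merges, because its maximal cones are convex. By (2), the normal fan of $P(h)$ therefore determines, and is determined by, the set of second differences of $h$ that vanish.

The polytope in Fact A is $P(h_0)$, where $h_0(S)$ counts the tubes contained in $S$. The number $\delta_{uv}h_0(S)$ counts the tubes in $S+u+v$ that contain both $u$ and $v$. It is positive exactly when $u$ and $v$ lie in one component. ∎

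Let $h$ be admissible, and let $C$ be the component of $v$ in $S+v$. Adding the elements of $S\setminus C$ one at a time shows that $\partial_vh(S)=\partial_vh(C-v)$. Hence $h$ is *additive*: $h(S)$ is the sum of the values of $h$ on the components of $S$.

If $T$ is a maximal tubing and $c\in\tau(T)$ is generic, the component of $v$ in $\{w:c_w\ge c_v\}$ is $t_v$. So the vertex $f^T$ of $P(h)$ with normal cone $\tau(T)$ is given by
$$f^T_v=\partial_vh(t_v-v). \tag{3}$$

### 2.3 From associahedra to multiplihedra

The next lemma puts the lifting constructions of [DF], [AD] and [CP] in a common form.

Let $K$ be a polytope whose normal fan is the nested fan, with vertices $f^T$. Let $\varphi,\psi:\mathbb R\to\mathbb R$ be affine functions with slopes $\alpha,\alpha'\ge0$. Assume that $\varphi(f_v^T)<\psi(f_v^T)$ for all $T$ and $v$. For a maximal marked tubing $U$ with underlying tubing $T$, put
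$$
q^U_v=\begin{cases}\varphi(f^T_v)&\text{if $t_v$ is thin,}\\ \psi(f^T_v)&\text{if $t_v$ is thick.}\end{cases}
$$
Let $Q(K;\varphi,\psi)$ be the convex hull of the points $q^U$.

**Lemma 5.** *The normal fan of $Q(K;\varphi,\psi)$ depends only on $\mathcal B$ and on which of $\alpha,\alpha'$ vanish. If $\alpha,\alpha'>0$, then the vertices are the $q^U$, the relatively open normal cones are the $\sigma(U)$, and the face poset is the poset of marked tubings.*

*Proof.* Given $c$, put $\tilde c_v=\alpha c_v$ if $c_v\ge0$, and $\tilde c_v=\alpha'c_v$ otherwise. Comparing coordinate by coordinate gives
$$
c\cdot q^U\ \ge\ \min_{x\in K}\tilde c\cdot x+\varphi(0)\sum_{c_v>0}c_v+\psi(0)\sum_{c_v<0}c_v. \tag{4}
$$
Equality holds exactly when both of the following hold:

- $\tilde c\in\overline{\tau(T)}$;
- $c_v\ge0$ whenever $t_v$ is thin, and $c_v\le0$ whenever $t_v$ is thick.

The cones $\overline{\sigma(U)}$ with $U$ maximal cover $\mathbb R^V$, and both conditions hold if $c\in\overline{\sigma(U)}$. So the bound (4) is attained, and the two conditions describe the minimizers of $c$. They involve only the signs of the $c_v$ and the relative order of the $\tilde c_v$. This proves the first assertion.

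Now let $\alpha,\alpha'>0$. The two conditions are then equivalent to $c\in\overline{\sigma(U)}$. Hence $q^U$ is a vertex with this normal cone.

For an arbitrary marked tubing $U$, consider the vectors that are constant on blocks and zero on the blocks of broken tubes. Within this space, $\overline{\sigma(U)}$ is defined by the following inequalities:

- $c_t\ge c_{t'}$ if $t$ and its parent $t'$ are both thin or both thick;
- $c_t\ge0$ if $t$ is thin and has no thin parent;
- $c_t\le0$ if $t$ is thick and has no thick child.

These inequalities correspond bijectively to the moves applicable to $U$. Making one of them an equality and the others strict gives the nonempty set $\sigma(U')$, where $U'$ is the result of that move. So the facets of $\overline{\sigma(U)}$ are exactly these cones $\overline{\sigma(U')}$. By iteration, its faces are the $\overline{\sigma(U')}$ with $U\preceq U'$. Since the sets $\sigma(U)$ partition $\mathbb R^V$, all of them occur in the normal fan. ∎

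We call the fan formed by the $\sigma(U)$ the *marked fan* of $\mathcal B$.

For a graph this agrees with the definition in the introduction. To see this, let $h_3(S)=\sum_C3^{|C|-1}$, summed over the components of $S$. If $u,v$ lie in a common component of $S+u+v$ of size $m$, then $\delta_{uv}h_3(S)\ge3^{m-1}-2\cdot3^{m-2}>0$. Otherwise $\delta_{uv}h_3(S)=0$. So $h_3$ is admissible, and by (3) the polytope of [DF] is exactly $Q(P(h_3);z,3z)$.

## 3. The construction

In this section, "connected component" has its usual meaning for graphs. For $S\subseteq V$, define:

- $\operatorname{con}(S)$, the number of unordered pairs of distinct nodes of $S$ joined by a path in $G[S]$;
- $\operatorname{cyc}(S)$, the cycle rank of $G[S]$, that is, its number of edges, minus $|S|$, plus its number of connected components.

Set
$$
h_G(S)=\operatorname{con}(S)+N\operatorname{cyc}(S)+[\,S=V\text{ and $G$ is disconnected}\,].
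$$

If $r\ge1$ and $a_1,\dots,a_r$ are positive integers with sum at most $n-1$, then
$$
\sum_{i<j}a_ia_j=\sum_{j=2}^r a_j(a_1+\dots+a_{j-1})\le(r-1)N. \tag{5}
$$

For distinct $u,v\notin S$ we use the following notation.

- $C_1,\dots,C_m$ are the connected components of $G[S]$ adjacent to both $u$ and $v$.
- $X$ is the union of $\{u\}$ and the connected components adjacent to $u$ but not to $v$.
- $Y$ is the union of $\{v\}$ and the connected components adjacent to $v$ but not to $u$.

The nodes $u,v$ are joined by a path in $G[S+u+v]$ exactly when $m\ge1$ or $uv$ is an edge. In that case we call them *linked*.

**Proposition 6.** *The function $h_G$ is admissible.*

*Proof.* Both $\operatorname{con}$ and $\operatorname{cyc}$ are sums over connected components. So their second differences vanish when $u,v$ are not linked.

Suppose that $u,v$ are linked. We compute the contribution of each pair of nodes to $\delta_{uv}\operatorname{con}(S)$, by checking in which of the sets $S$, $S+u$, $S+v$, $S+u+v$ it is joined.

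- A pair with one node in $X$ and one in $Y$ is joined only in $S+u+v$. It contributes $1$.
- A pair with nodes in two different $C_i$ is joined in all the sets except $S$. It contributes $-1$.
- Any other pair is joined in all four sets, in none, in exactly the two containing $u$, or in exactly the two containing $v$. It contributes $0$.

Therefore
$$
\delta_{uv}\operatorname{con}(S)=|X||Y|-\sum_{i<j}|C_i||C_j|. \tag{6}
$$

Let $a$, $b$ and $z$ count the connected components of $G[S]$ adjacent only to $u$, only to $v$, and to neither. The four sets have respectively
$$a+b+m+z,\qquad 1+b+z,\qquad 1+a+z,\qquad 1+z$$
connected components. The second difference of these numbers is $m-1$. Hence
$$
\delta_{uv}\operatorname{cyc}(S)=m-1+[\,uv\text{ is an edge}\,]. \tag{7}
$$

If $m=0$, then $uv$ is an edge, so (7) vanishes and (6) equals $|X||Y|$. If $m\ge1$, we apply (5) to the numbers $|C_i|$. In both cases
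$$\delta_{uv}(\operatorname{con}+N\operatorname{cyc})(S)\ge|X||Y|\ge1 .$$

Being linked is the same as lying in one component in the sense of §2.1, except when $G$ is disconnected and $S+u+v=V$. In that case admissibility requires a positive second difference, and the last term of $h_G$ contributes $1$. In every other case that term contributes $0$. ∎

**Proof of Theorem 1.** Put $K_G=P(h_G)$ and $Q_G=Q(K_G;z,z+1)$. By Proposition 6 and Lemmas 4 and 5, the polytope $Q_G$ has the stated normal fan and face poset.

In the notation of (1),
$$
\partial_v\operatorname{con}(t-v)=\sum_i a_i+\sum_{i<j}a_ia_j,\qquad \partial_v\operatorname{cyc}(t-v)=d-r\ge0 .
$$
By (3), the vertices of $Q_G$ are the points (1). Their coordinates are nonnegative integers.

We have $\sum a_i\le n-1$, and $\sum a_i\le n-2$ if $G[t]$ is disconnected. So the first sum and the two brackets in (1) total at most $n$. The other two terms vanish if $r=0$. If $r\ge1$, then by (5) they total at most
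$$(r-1)N+(d-r)N\le(\Delta-1)N.$$

Finally, for $n\ge2$ we may take $\Delta=n-1$, and
$$n+\frac{(n-2)(n-1)^2}{4}=\frac{n^3-(4n-1)(n-2)}4\le \frac{n^3}{4}. \qquad ∎$$

Since the bound (4) is attained, $Q_G=K_G+[0,1]^V$. So $Q_G$ is the shuffle of $K_G$ with a point in the sense of [CP], with the redundant coordinate dropped.

**Corollary 7.** *Let $k=n+(\Delta-1)N$. The graph associahedron $\mathcal KG$ and the two quotient polytopes $\mathcal JG_d$ and $\mathcal JG_r$ of [DF] have lattice realizations in $[0,k]^V$, with the same normal fans as in [D] and [DF].*

*Proof.* By (3) and the estimate above, the polytope $K_G$ lies in $[0,k-1]^V$. By their definitions in [DF], the two quotients are $Q(P(h_3);1,3z)$ and $Q(P(h_3);z,3^n)$. By Lemma 5 they have the same normal fans as $Q(K_G;0,z+1)$ and $Q(K_G;z,k)$. ∎

## 4. Lower bounds in the standard coordinates

All upper bounds in Theorem 2 follow from Theorem 1. We now prove the lower bounds.

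Let $Q$ be a polytope whose normal fan is the marked fan. Its *bottom facet* is the face minimizing $x(V)$, which is labelled by the single thin tube $V$. If $c\in\tau(T)$ and $\eta>0$ is small, then $\mathbf 1+\eta c\in\sigma(U)$, where $U$ is $T$ with all tubes thin. So the normal fan of the bottom facet is the nested fan. By Lemma 4, this facet is $P(h)$ for an admissible $h$.

After a translation we may assume that $h(\{v\})=0$ for all $v$. Supermodularity gives $\partial_vh\ge0$, and also
$$
h(S\cup D)-h(S)\ge\sum_{v\in D}\partial_vh(S)\qquad\text{if } S\cap D=\emptyset. \tag{8}
$$
The width of $P(h)$ in direction $e_v$ is $\partial_vh(V-v)$.

Throughout this section $Q$ is a lattice polytope of size $k$. Then $h$ is integer-valued, and
$$0\le\partial_vh(S)\le k\qquad\text{for all }v\notin S. \tag{9}$$

**Lemma 8.** *Let $G$ be connected, and let $h$ be admissible and integer-valued. If $u,v$ are linked then, in the notation of Section 3,*
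$$\delta_{uv}h(S)\ge|X||Y|.$$

*Proof.* Put $C=\bigcup C_i$. Additivity gives
$$\delta_{uv}h(S)=h(C\cup X\cup Y)-h(C\cup X)-h(C\cup Y)+h(C).$$
List $X$ as $u_1=u,u_2,\dots$ so that every initial segment $X_i$ is connected. List $Y$ as $v_1=v,v_2,\dots$ in the same way, with initial segments $Y_j$. The right side is then the telescoping sum
$$\sum_{i=1}^{|X|}\sum_{j=1}^{|Y|}\delta_{u_iv_j}h(C\cup X_{i-1}\cup Y_{j-1}).$$
Each set $C\cup X_i\cup Y_j$ is connected, so each term is at least $1$. ∎

**Proof of Theorem 2(d).** In a tree, $m\le1$ and $\operatorname{cyc}=0$. So (6) gives $\delta_{uv}h_G(S)=|X||Y|$ for linked nodes. By Lemma 8, the function $h-h_G$ is supermodular. It vanishes on singletons, so $\partial_vh(V-v)\ge\partial_vh_G(V-v)$.

Every vertex of $Q$ maximizing $x_v$ has $V$ thick, and so lies outside the bottom facet. The width of $Q$ in direction $e_v$ is therefore at least $\partial_vh_G(V-v)+1$. This is the width of $Q_G=K_G+[0,1]^V$. ∎

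**Proof of Theorem 2(c).** Take disjoint paths $A$ and $B$ with $a=\lfloor n/3\rfloor$ nodes each, and ends $u\in A$ and $w\in B$. Add an independent set $D$ of $n-2a$ nodes, each adjacent exactly to $u$ and $w$.

For $v\in D$, Lemma 8 gives
$$\partial_vh(A\cup B)\ge\delta_{uv}h\big((A\cup B)-u\big)\ge a^2.$$
The nodes of $D$ are isolated in $G[V-u-w]$. Additivity and monotonicity thus give $h(V-u-w)\le h(A\cup B)$. By (9) and (8),
$$2k\ge h(V)-h(V-u-w)\ge h(V)-h(A\cup B)\ge(n-2a)a^2 .$$
Hence $k\ge n^3/54-O(n^2)$. ∎

In this example the two nodes $u$ and $w$ share the cost. To obtain the sharp constant in (b), we use an averaging argument that puts almost all of it on one node.

**Proof of Theorem 2(b).** For $\Delta=2$, apply (d) to a path. The width at a middle node is $n+N=\lfloor(n+1)^2/4\rfloor$.

Now let $\Delta\ge3$ and $d=\Delta-1$. Fix an integer $q\ge1$. For large $n$, build a graph from the following parts.

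- Take $qd$ nodes, called *switches*.
- For each set $I$ of $d$ switches, take a node $z_I$.
- For each switch $p$, take a path $F_p$ with one node for each $I\ni p$, and join that node to $z_I$. Join $p$ to one end of $F_p$.
- Arrange all remaining nodes in two paths $A$ and $B$ whose sizes differ by at most one. Join the nodes $z_I$ to distinct nodes of $A$, one each. Join the switches to distinct nodes of $B$, one each.

This graph is connected. Each $z_I$ has degree $\Delta$, and every other node has degree at most $3$. Also $|A||B|=n^2/4-O(n)$, with an implied constant depending on $d$ and $q$.

Put $Z=A\cup B\cup\bigcup_pF_p$. For a set $R$ of switches, put $g(R)=h(Z\cup R)$.

Let $I$ be a set of $d$ switches disjoint from $R$. Write $z=z_I$, and let $p\in I$. In $G[Z\cup R]$:

- the component $F_p$ is adjacent to both $z$ and $p$;
- the component $A$ is adjacent to $z$ but not to $p$;
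- the component containing $B$ is adjacent to $p$ but not to $z$.

Lemma 8 therefore gives
$$\partial_ph\big((Z\cup R)+z\big)\ge\partial_pg(R)+|A||B|.$$
Using (9) and then (8), we obtain
$$
\begin{aligned}
k&\ge\partial_zh(Z\cup R\cup I)-\partial_zh(Z\cup R)\\
&=h\big((Z\cup R\cup I)+z\big)-h\big((Z\cup R)+z\big)-\big(g(R\cup I)-g(R)\big)\\
&\ge d|A||B|+\sum_{p\in I}\partial_pg(R)-\big(g(R\cup I)-g(R)\big).
\end{aligned}\tag{10}
$$

Let $\gamma_j$ be the average of $\partial_pg(R)$ over all sets $R$ of $j$ switches and all switches $p\notin R$. By supermodularity and (9),
$$0\le\gamma_0\le\gamma_1\le\dots\le\gamma_{qd-1}\le k .$$
So some $j\in\{0,d,\dots,(q-1)d\}$ satisfies $\gamma_{j+d-1}-\gamma_j\le k/q$. Averaging (10) over all disjoint $R,I$ with $|R|=j$ and $|I|=d$ gives
$$k\ge d|A||B|-\sum_{l=0}^{d-1}(\gamma_{j+l}-\gamma_j)\ge d|A||B|-\frac{dk}q .$$
Thus
$$\liminf_{n\to\infty}\frac{s(n,\Delta)}{n^2}\ge\frac{d}{4(1+d/q)}.$$
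Letting $q\to\infty$ finishes the proof. ∎

The next argument is in the spirit of the exponential lower bounds for submodular goal values of read-once formulas [BDHK].

**Proof of Theorem 3.** Partition $V$ into levels $L_0,\dots,L_m$, with $|L_0|=1$ and $|L_j|=3$ for $j\ge1$. The tubes are the singletons and the sets that meet exactly the levels $L_0,\dots,L_j$ for some $j$. This is a building set.

A lattice realization of either fan, of size $k$, yields an integer-valued admissible $h$ that vanishes on singletons and satisfies (9).

Write $L_{>j}=\bigcup_{i>j}L_i$. For $R=\{v_0,\dots,v_j\}$ with $v_i\in L_i$, put
$$F(R)=\partial_{v_j}h\big((R-v_j)\cup L_{>j}\big).$$
If $j=m$, then $R$ is a tube, so $F(R)\ge\delta_{v_0v_m}h(R-v_0-v_m)\ge1$.

Let $j<m$. If a set misses a level, its elements in later levels are singleton components, and they do not affect the value of $h$. This observation, monotonicity and (8) give
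$$
\begin{aligned}
F(R)&=h(R\cup L_{>j})-h(R-v_j)\\
&\ge h(R\cup L_{>j})-h(R)\\
&=h(R\cup L_{>j})-h(R\cup L_{>j+1})\ \ge\sum_{v\in L_{j+1}}F(R+v).
\end{aligned}
$$
By downward induction, $k\ge F(L_0)\ge3^m$. ∎

## 5. A lower bound in all coordinate systems

After a real linear change of coordinates, $h$ need not be integer-valued, and different edge directions may have different units of length. We handle this by choosing the smallest unit within a suitable family of paths.

Let $G$ be connected and $h$ admissible. Define $y(R)=\sum_{S\subseteq R}(-1)^{|R|-|S|}h(S)$. Möbius inversion gives
$$
\delta_{uv}h(S)=\sum_{\{u,v\}\subseteq R\subseteq S+u+v}y(R). \tag{11}
$$
For distinct $u,v\in R$, we also have
$$
y(R)=\sum_{S\subseteq R-u-v}(-1)^{|R|-|S|}\,\delta_{uv}h(S). \tag{12}
$$

Formula (12) has two consequences.

- If $G[R]$ is disconnected, then $y(R)=0$. To see this, take $u,v$ in different components.
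- If $G[R]$ is a path with ends $u\ne v$, then $y(R)=\delta_{uv}h(R-u-v)>0$, because all other terms vanish.

For positive integers $a,b,d$, define a graph $G_{a,b,d}$ as follows. Take five independent sets $L_1,\dots,L_5$ of $d$ nodes each, called *layers*, and join consecutive layers completely. Join one end of an $a$-node path $A$ to all of $L_1$. Join one end of a $b$-node path $B$ to all of $L_5$. This graph has $a+b+5d$ nodes and maximum degree $2d$.

**Proposition 9.** $s^*(G_{a,b,d})\ge(a+1)(b+1)d/32$.

*Proof.* A lattice polytope as in the definition of $s^*$ has the form $\Phi(Q)$, where $\Phi$ is an invertible matrix and the normal fan of $Q$ is the marked fan. Let $k$ be the size of $\Phi(Q)$.

Let $P(h)$ be the bottom facet of $Q$, translated so that $h$ vanishes on singletons. Each row $\ell$ of $\Phi$ has width at most $k$ on $P(h)$. It also takes integer values on differences of vertices. By (2) and (12),
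$$(\ell_u-\ell_v)\,y(R)\in\mathbb Z\qquad\text{for all distinct }u,v\in R. \tag{13}$$

*Step 1: cuts.* For $W\subseteq V$, let $\kappa(W)$ be the width of the functional $x(W)$ on $P(h)$. For pairwise disjoint sets $S,S',Z$, put
$$I(S,S'\mid Z)=h(Z\cup S\cup S')-h(Z\cup S)-h(Z\cup S')+h(Z).$$
If $W$ contains one of $S,S'$ and is disjoint from the other, then
$$I(S,S'\mid Z)\le\kappa(W). \tag{14}$$
Indeed, compare the vertices given by the orderings $(Z,S,S',\text{rest})$ and $(Z,S',S,\text{rest})$, with the same order inside each part. Their values of $x(W)$ differ by $I(S,S'\mid Z)$.

*Step 2: four cuts of small width.* Call an induced path *crossing* if it contains exactly one node from each layer. Let $\varepsilon>0$ be the minimum of $y$ over the node sets of crossing paths. Choose a minimizer, and let $p_j$ be its node in $L_j$.

Fix $j\in\{1,2,3,4\}$. Since $\Phi$ is invertible, some row $\ell$ has $\ell_{p_j}\ne\ell_{p_{j+1}}$. By (13), $|\ell_{p_j}-\ell_{p_{j+1}}|\ge1/\varepsilon$.

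Write $\ell=\lambda_0\mathbf 1+\sum_i\lambda_i\mathbf 1_{E_i}$, where the $E_i$ are the proper nonempty superlevel sets of $\ell$ and each $\lambda_i>0$. By Fact B, one vertex minimizes all the $x(E_i)$ simultaneously, and another maximizes them all. So the width of $\ell$ is $\sum_i\lambda_i\kappa(E_i)$, and this is at most $k$.

The coefficients of those $E_i$ that separate $p_j$ from $p_{j+1}$ sum to $|\ell_{p_j}-\ell_{p_{j+1}}|$. Hence some set $W_j$ separates $p_j$ from $p_{j+1}$ and satisfies
$$\kappa(W_j)\le k\varepsilon .$$

*Step 3: a colouring.* Colour each node by its pattern of membership in $W_1,\dots,W_4$. There are at most $16$ colours, and $p_j$ and $p_{j+1}$ have different colours. Let $\chi_i$ be a most frequent colour in $L_i$.

We claim that for some $i\in\{2,3,4\}$ there are nodes $u\in L_{i-1}$ and $w\in L_{i+1}$, neither of colour $\chi_i$.

Suppose not. Then for each such $i$, one of the two neighbouring layers is entirely of colour $\chi_i$. Taking $i=3$ shows that $L_j$ is monochromatic for some $j\in\{2,4\}$. Taking $i=j$ then shows that a layer next to $L_j$ is entirely of that same colour. This contradicts the fact that consecutive nodes among $p_1,\dots,p_5$ have different colours.

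*Step 4: the estimate.* Fix $i,u,w$ as in the claim. Let $D$ be the set of nodes of colour $\chi_i$ in $L_i$, so that $|D|\ge d/16$. Let $Z$ consist of $A$, $B$, and one node from each of the two layers other than $L_{i-1},L_i,L_{i+1}$.

Each of $u$ and $w$ is separated from all of $D$ by one of the sets $W_j$. By (14),
$$
I(\{u,w\},D\mid Z)=I(\{w\},D\mid Z)+I(\{u\},D\mid Z+w)\le2k\varepsilon .
$$

The nodes of $D$ are isolated in $G[Z\cup D]$, so $h(Z\cup D)=h(Z)$. By (8),
$$
I(\{u,w\},D\mid Z)\ge\sum_{v\in D}\partial_vh(Z+u+w)\ge\sum_{v\in D}\delta_{uv}h(Z+w).
$$

For $v\in D$, the set $Z+u+v+w$ induces a path. By (11), $\delta_{uv}h(Z+w)$ is the sum of $y$ over its subpaths containing $u$ and $v$. All these terms are positive, and $(a+1)(b+1)$ of the subpaths are crossing. Therefore
$$2k\varepsilon\ge\frac d{16}(a+1)(b+1)\,\varepsilon. \qquad ∎$$

**Proof of Theorem 2(a).** Take $d=\lceil\Delta/15\rceil$. Then $2d\le\Delta$ and $5d\le(n+13)/3$. Choose $a,b$ as equal as possible with $a+b=n-5d$. For $n\ge20$,
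$$
(a+1)(b+1)\ge\frac{(n-5d+1)^2}4\ge\frac{(2n-10)^2}{36}\ge\frac{n^2}{16}.
$$
Proposition 9 gives
$$s^*(n,\Delta)\ge\frac{\Delta n^2}{15\cdot16\cdot32}\ge\frac{\Delta n^2}{8000}. \qquad ∎$$

## 6. Two remarks

**Positive sums of simplices cannot give a polynomial bound.** Let $G$ be connected. Suppose that $\sum_Ry(R)\triangle_R$, with all $y(R)\ge0$, is a lattice polytope whose normal fan is the nested fan of $G$. Its coefficients are the numbers $y(R)$ of Section 5. They are integers, so $y(R)\ge1$ for every induced path with at least two nodes.

The width of this polytope in direction $e_v$ is $\sum_{R\ni v,\,|R|\ge2}y(R)$. Let $G$ consist of a node $v$ followed by $m$ layers of three nodes, with consecutive layers joined completely. Then this width is at least $3^m$. So no nonnegative reweighting of the simplices of [P, FS] gives polynomial size for all graphs.

**Other normal fans.** Theorem 2 concerns the marked fan and its linear images. It does not determine the least size among all lattice polytopes in $\mathbb R^n$ that are combinatorially equivalent to $\mathcal JG$.

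For that problem there is a linear lower bound. A lattice polytope in $[0,k]^n$ has diameter at most $kn$ [KO]. The multiplihedron of the complete graph is the $n$-dimensional permutohedron [DF], whose diameter is $n(n+1)/2$. Hence $k\ge(n+1)/2$.

Together with Theorem 1, this shows that the worst-case number of bits needed per coordinate is $\Theta(\log n)$, even when all lattice realizations in $\mathbb R^n$ are allowed. The exact exponent for arbitrary fans lies between $1$ and $3$, and we leave it open.
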